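# Tracking Large Spatiotemporally Chaotic Systems with Arbitrarily Sparse Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of data assimilation in spatiotemporal chaos find a critical density of measurements below which the state is lost. We prove that this threshold disappears at small noise if the measurement locations may be chosen as the estimate evolves. Any filter that tracks a nonlinear system from complete images, with error proportional to the noise, can be driven at any positive mean pixel density $\rho$. The added computation is local, and the bounds are uniform in time and system size. We also find the exact price of sparsity. For a given system, the best possible ratio of error to noise is $\exp[(h+o(1))/\rho]$ as $\rho\to0$, where $h$ is the sum of the positive Lyapunov exponents per unit area.

---

A chaotic system can be forecast only if measurements remove uncertainty as fast as the dynamics creates it. For a large system, the central question is how many measurements this takes per unit area. Cornick, Hunt, Ott, and Schatz [1] studied it by applying the local ensemble transform Kalman filter (LETKF) [2] to simulated shadowgraphs of Rayleigh-Bénard convection, and later to laboratory data [3]. With fixed pixels, their simulated filter failed below about 1.3 pixels per squared layer depth. A threshold density was also found recently for temperature measurements in two-dimensional turbulent convection [4]. Rigorous results on ensemble filters take the observing network as given. They assume complete observations [5], observations rich enough to give a squeezing property [6], or linear dynamics with weakly coupled blocks [7].

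Moving the measurements to where the uncertainty is largest is known from simulations to help [8], and variance triggers [9] and sparse schedules [10] have been analyzed for linear systems. Data-rate theorems relate the cost of estimation to entropy and Lyapunov exponents [11]. The nonlinear versions cited there use an encoder that sees the state and sends messages of its own design, whereas a camera supplies only noisy values of prescribed functions.

In this Letter we show that suitably chosen pixels nevertheless attain the entropy limit. Our method reads a few pixels, fills in the others, and passes the completed image to an existing filter such as the LETKF. It keeps the error below $A$ times the noise level at a mean density of order $1/\log A$, independently of the system size. We then prove that no estimator can do better to leading order. The one hypothesis on observability is that tracking is possible when every pixel is read, which any method must assume.

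In the tests of Ref. [1], the state consists of the temperature $T$ and the velocity on the grid of a Boussinesq code. A pixel records the intensity $I_\circ/(1-a\nabla_\perp^2\bar T)$, where $\bar T$ is the vertical average of $T$. We divide such a cell into columns of unit area and call each column a site.

More generally, consider $N$ sites in $\mathbb Z^d$, each carrying at most $q$ state variables and at most $p$ pixels. Let $n\le qN$ be the number of state variables, $G$ the model map from one frame to the next, and $H(x)$ the image of the state $x$. We use the maximum norm for vectors and for distances between sites.

The true states lie in a set $\mathcal U$. On each unit ball centered in $\mathcal U$, we assume that an entry of $DG$ or $DH$ linking sites $i$ and $k$ has magnitude and Lipschitz constant at most

$$b_0(1+|i-k|)^{-\alpha},\qquad \alpha>d. \tag{1}$$

The coupling need not be weak. A smooth model of fixed size satisfies (1) for every $\alpha$, so the decay matters only for uniformity in $N$.

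Matrices with this decay form an algebra [12]. Hence there is $b\ge2$, independent of $N$, with the following properties. A product of $j$ such Jacobians, with any of their entries set to zero, has entries at most $b^j(1+|i-k|)^{-\alpha}$. Its absolute row sums, absolute column sums, and Euclidean operator norm are at most $b^j$. Linearizing $G$ or $H$ over a displacement $v$ makes an error at most $b\|v\|^2/2$.

A finite or infinite sequence $x_0,x_1,\ldots$ in $\mathcal U$ is *admissible* at noise level $\sigma$ if $\|x_{j+1}-G(x_j)\|\le\sigma$. Thus model error is allowed. An estimator is given a guess $z_0$ with $\|z_0-x_0\|\le\sigma$. In frame $j$ it reads some components of $H(x_j)$, each with error at most $\sigma$, and then outputs $\hat x_j$. Each choice of pixel is a deterministic function of the earlier data.

The estimator has *gain* $A$ if $\|\hat x_j-x_j\|\le A\sigma$ for all $j$, all admissible sequences, and all such errors. Its *density* $\rho$ on a run is the upper limit, as $J\to\infty$, of the number of readings in the first $J$ frames divided by $JN$. Our hypothesis is:

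**(F)** There are $C_0\ge1$ and $\delta_0>0$ such that, at each noise level $\delta\le\delta_0$, some filter that reads every pixel has gain $C_0$.

A filter is free to ignore pixels. So if (F) fails, no estimator has bounded gain at small noise, at any density.

We measure the production of uncertainty along the true sequence by

$$F(P)=\tfrac12\log\det(I+PP^{\mathsf T}),\qquad \Phi_{j,\ell}=DG(x_{j+\ell-1})\cdots DG(x_j),$$

$$h_\ell=\limsup_{J\to\infty}\frac1{J\ell N}\sum_{j<J}F(\Phi_{j,\ell}).$$

Note that $0\le h_\ell\le q\log(2b)$.

We now describe the method. Given a large target gain $A$, set

$$w=\lceil A^{2/(2\alpha-d)}\rceil,\quad m=\lceil(\log A)^2\rceil,\quad L=mw,\quad K=\frac{A}{C_1\sqrt{mL^d}},$$

where the constant $C_1$ is fixed below. Then

$$\log K=\frac{\log A}{\chi}+O(\log\log A),\qquad \chi=\frac{2\alpha-d}{2\alpha-2d}. \tag{2}$$

Divide time into windows of $m$ frames and space into cubes of side $L$. A site is an *edge* site if its distance from the complement of its cube is less than $w$, and a *core* site otherwise. Averaging over translates of the partition shows that we can choose one with $N_e\le2dN/m$ edge sites.

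Let $z_{j+1}=G(\hat x_j)$ be the forecast. Let $M_j=DG(\hat x_j)$ and $O_j=DH(z_j)$, with entries linking sites more than $A^{1/(\alpha-d)}$ apart set to zero. Write $e_j=x_j-\hat x_j$ and $f_j=x_j-z_j$. Let $y_j$ contain the readings at the pixels that are read, and the exact values of $H(x_j)$ at the others. Define remainders $\xi_j$ and $\nu_j$ by

$$f_{j+1}=M_je_j+\xi_j,\qquad y_j-H(z_j)=O_jf_j+\nu_j. \tag{3}$$

Fix a window, numbered $j=0,\ldots,m-1$, and a cube $Q$ whose set of sites is $B$. Let $u_j$ be the restriction of $f_j$ to $B$. Let $g_j$ and $g'_j$ be the restrictions of $e_j$ and $f_j$ to the other sites. On $B$, Eq. (3) becomes

$$\begin{aligned}
u_{j+1}&=M_j^B\,[u_j+(z_j-\hat x_j)|_B]+M_j^{\rm out}g_j+\xi_j,\\
y_j-H(z_j)&=O_j^Bu_j+O_j^{\rm out}g'_j+\nu_j .
\end{aligned} \tag{4}$$

The matrices and the term $z_j-\hat x_j$ are known by the time they are needed.

We turn (4) into a Gaussian *surrogate* by treating all components of $u_0,\xi_j,\nu_j,g_j,g'_j$ as independent centered normal variables. Their standard deviations are $A$ for $u_0$, one for $\xi_j$ and $\nu_j$, and $A\omega_k$ for $g_j$ and $g'_j$ at site $k$, where

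$$\omega_k^2=[1+\operatorname{dist}(k,Q)/L]^\alpha .$$

The surrogate only supplies coefficients. We do not assume that the actual errors are random.

In each frame, visit the pixels of $B$ in a fixed order. Compute the surrogate variance of the pixel, conditional on the readings already taken in this cube and window. **If the variance exceeds $K^2$, read the pixel. Otherwise replace it by its conditional mean.** Pass the completed image to the filter in (F), run at level $\delta=A\sigma/C_0$, to obtain $\hat x_j$.

Each cube performs a Kalman recursion whose size is bounded independently of $N$. Given the filter's output and the Jacobians, the added work is therefore linear in $N$ and can be done in parallel.

**Theorem 1.** *Assume (1) and (F), and fix $\ell\ge1$. There is $A_0$, depending only on $\ell,d,q,p,\alpha,b_0,C_0,\delta_0$, such that for $A\ge A_0$ and $\sigma\le A^{-2}$ the method has gain $A$. On every infinite admissible sequence, and for all measurement errors, its density satisfies*

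$$\rho\le\chi\,\frac{h_\ell+q/\ell}{\log A}. \tag{5}$$

*Proof.* Constants $C$ and $C_\ell$ are independent of $A$, $\sigma$, $N$, and the run. The symbol $o(\cdot)$ refers to $A\to\infty$, with the same uniformity.

We first prove the gain by induction on the frame. Suppose $\|e_i\|\le A\sigma$ for $i<j$. Then $\|f_i\|\le2bA\sigma$ for $i\le j$, so all points lie in the unit balls where (1) holds. The remainders in (3) have three sources:

- Model and measurement errors contribute at most $\sigma$.
- Linearization contributes at most $C(A\sigma)^2\le C\sigma$.
- The discarded Jacobian entries have row sums at most $C/A$, and so contribute at most $C\sigma$.

Thus all remainders entering (4) up to frame $j$ are at most $C\sigma$.

Let $W$ be the vector of surrogate variables up to this frame, each divided by its standard deviation. Let $W^{\rm act}$ be the same vector formed from the actual values. Since $\alpha>d$, we have $\sum_k\omega_k^{-2}\le CL^d$, and therefore

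$$|W^{\rm act}|_2^2\le C\sigma^2mL^d .$$

For an unread pixel, the difference between its value and its conditional mean is a linear form in $W$. The coefficient vector has Euclidean norm at most $K$, because that norm is the conditional standard deviation. Equation (4) holds exactly for the actual values, so the actual error is the same form evaluated at $W^{\rm act}$. By Cauchy-Schwarz it is at most

$$K|W^{\rm act}|_2\le CA\sigma/C_1 .$$

Choose $C_1$ so that this is at most $\delta=A\sigma/C_0$. For large $A$ we also have $\sigma\le\delta\le\delta_0$. Every completed image through frame $j$ is then accurate to $\delta$, and (F) gives $\|e_j\|\le A\sigma$.

We next count the readings in one window. The idea of bounding them by an information gain is borrowed from sequential learning [13]. Freeze the matrices, the known terms, and the set of pixels that occurred in the run. All variances and entropies below refer to the resulting Gaussian surrogate.

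Let $P$ be a product of at most $\ell+1$ of the matrices in (4) that acts on $g_j$ or $g'_j$. Take a site of $B$ at distance at least $t$ from the complement of $Q$, where $1\le t\le L$. At that site, a component of $Pg_j$ or $Pg'_j$ has variance at most

$$C_\ell A^2\sum_{|k|\ge t}|k|^{-2\alpha}(1+|k|/t)^\alpha\le C_\ell A^2t^{\,d-2\alpha}. \tag{6}$$

For $t=w$ this is at most $C_\ell$. The variables $\xi_j$ and $\nu_j$ contribute at most $C_\ell$ at any site. Hence there is a constant $\beta\ge1$, depending on $\ell$, with the following property. The combined effect of $\xi,\nu,g,g'$ over at most $\ell$ steps, on a state variable or a pixel, has variance at most $\beta^2$ at core sites and at most $\beta^2A^2$ at edge sites.

Fix a phase $\phi\in\{0,\ldots,\ell-1\}$, and let $t_k=\phi+k\ell$ run over the window. For the proof only, introduce

$$Z_k=u_{t_k}+\beta\zeta_k,$$

where the $\zeta_k$ are independent standard normal vectors. Let $R=(R_1,\ldots,R_{s_B})$ be the core readings in $B$ from frame $\phi$ onward.

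Each $R_i$ has variance greater than $K^2$ given all earlier readings in the cube and window. The same is therefore true given only $R_1,\ldots,R_{i-1}$. On the other hand, $R_i$ can be predicted from the most recent $Z_k$ by substituting it for $u_{t_k}$ in (4). The error of this prediction has variance at most $V=\beta^2(b^{2\ell}+1)$.

Write $S$ for differential entropy and $\mathcal I$ for mutual information [14], and let $W$ now cover the whole window. The two variance bounds and the data-processing inequality give

$$s_B\log\frac K{\sqrt V}\le S(R)-S(R\mid Z)\le\mathcal I(W;Z)=S(Z)-S(\beta\zeta). \tag{7}$$

We expand the right side by the chain rule. Each component of $Z_0$ has variance at most $C_\ell A^2$, so $Z_0$ contributes at most $q|B|\log(C_\ell A)$.

For the later terms, put $P_k^B=M^B_{t_k+\ell-1}\cdots M^B_{t_k}$. The vector $Z_{k+1}-P_k^BZ_k$ has covariance

$$\beta^2\big[I+P_k^B(P_k^B)^{\mathsf T}+\Xi\big],$$

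where $\Xi\succeq0$ has diagonal entries at most $1$ at core sites and at most $A^2$ at edge sites. For $X\succeq I$ we have $\det(X+\Xi)\le\det X\,\det(I+\Xi)$. By Hadamard's inequality, $Z_{k+1}$ thus contributes at most

$$F(P_k^B)+\tfrac12q|B|\log2+q|B_{\rm edge}|\log(2A). \tag{8}$$

Now sum over cubes. We have $\sum_BF(P_k^B)=F(\bigoplus_BP_k^B)$. The direct sum is the product of the block-diagonal parts $\widetilde M_j$ of the matrices $M_j$. By (1), the absolute entries of $\widetilde M_j-DG(x_j)$ sum to at most

$$C\,(NA\sigma+N/A+N_e+Nw^{d-\alpha})=o(N).$$

These terms come, in order, from the displacement of $\hat x_j$, the truncation, and the links that leave a cube from edge sites and from core sites. Their sum bounds the trace norm. Telescoping the product shows that $\bigoplus_BP_k^B-\Phi_{t_k,\ell}$ also has trace norm $o(N)$.

The function $\frac12\log(1+s^2)$ is Lipschitz, and the sum of the absolute changes in the singular values is at most the trace norm of the perturbation [15]. Hence

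$$\sum_BF(P_k^B)=F(\Phi_{t_k,\ell})+o(N).$$

There are at most $m/\ell$ terms of the form (8) in each cube. Since $m\ge(\log A)^2$ and $N_e\le2dN/m$, the edge terms and the $Z_0$ terms total $o(mN)$. Equation (7) therefore yields

$$\Big(\sum_Bs_B\Big)\log\frac K{\sqrt V}\le\sum_kF(\Phi_{t_k,\ell})+\frac{q\log2}{2\ell}\,mN+o(mN).$$

The readings omitted from this count lie at edge sites or before frame $\phi$. They number at most $p(mN_e+\ell N)=o(mN/\log A)$.

Finally, average over the $\ell$ phases and use (2), $0\le F(\Phi_{j,\ell})\le C_\ell N$, and $\frac12\log2<1$. For large $A$, the number of readings in the window is at most

$$\frac\chi{\log A}\Big[\frac1\ell\sum_{j=0}^{m-1}F(\Phi_{j,\ell})+\frac q\ell\,mN\Big].$$

Summing over windows proves (5). ∎

Theorem 1 removes the critical density. For any $\rho>0$, a sufficiently large $A$ brings the right side of (5) below $\rho$, and the method then works for all $\sigma\le A^{-2}$. Neither choice depends on $N$. Alternatively, taking $A=\sigma^{-1/2}$ gives error $\sqrt\sigma$ at density $O(1/\log(1/\sigma))$.

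We now show that the logarithm in (5) cannot be improved. The proof adapts the volume argument behind data-rate theorems [11] to adaptively chosen real-valued readings.

**Theorem 2.** *Assume (1), $A\ge1$, and $4b^3A^2\sigma\le1$. Let $x_j$ be an exact orbit such that $\mathcal U$ contains the closed ball of radius $2bA\sigma$ about each $x_j$. Give any estimator of gain $A$ the guess $x_0$ and exact readings of this orbit. Then the number $s$ of readings it takes in frames $0,\ldots,J$ satisfies*

$$s\ge\frac{F(\Phi_{0,J})-n\log(9A)}{\log(4b^2A)}. \tag{9}$$

*Proof.* If reading $i$ is of pixel $a$ in frame $j$, set $\lambda_i(v)=DH_a(x_j)\Phi_{0,j}v$. Define the symmetric convex bodies

$$\mathcal K_i=\{v\in\mathbb R^n:\ \|v\|\le1,\ |\lambda_1(v)|\le1,\ldots,|\lambda_i(v)|\le1\}.$$

We claim that if $\|v\|\le1$ and $v$ satisfies the constraints from all readings through frame $j$, then $\|\Phi_{0,t}v\|\le4A$ for $t\le j$. This is clear for $j=0$. Assume it through frame $j-1$, and set

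$$x'_t=x_t+\tfrac12\sigma\,\Phi_{0,t}v,\qquad t\le j .$$

The displacements are at most $2A\sigma$ for $t<j$ and at most $2bA\sigma$ for $t=j$. The sequence $x'$ therefore lies in $\mathcal U$, and its model error is at most $2bA^2\sigma^2\le\sigma$. At each pixel that was read, its image differs from that of $x$ by at most $\sigma/2+2b^3A^2\sigma^2\le\sigma$.

The original guess and readings are thus also valid data for $x'$. The estimator makes the same choices and gives the same output, which must lie within $A\sigma$ of both $x_j$ and $x'_j$. Hence $\|\Phi_{0,j}v\|\le4A$, proving the claim.

It follows that $|\lambda_i|\le4b^2A$ on $\mathcal K_{i-1}$. By Brunn's theorem, the volume of a section of a symmetric convex body does not increase as the section moves parallel to itself away from the center. Imposing $|\lambda_i|\le1$ therefore retains at least a fraction $1/(4b^2A)$ of the volume, so

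$$\operatorname{vol}\mathcal K_s\ge2^n(4b^2A)^{-s}.$$

The claim also places $\mathcal K_s$ inside the ellipsoid $|v|_2^2+|\Phi_{0,J}v|_2^2\le17A^2n$. The Euclidean unit ball has volume at most $(2\pi e/n)^{n/2}$, and $34\pi e<18^2$. Thus

$$\operatorname{vol}\mathcal K_s\le(18A)^n\exp[-F(\Phi_{0,J})].$$

Comparing the two volume bounds gives (9). ∎

The two theorems determine the optimal density. Let $\mu$ be an ergodic invariant probability measure with compact support in the interior of $\mathcal U$. Let $h$ be the sum of its positive Lyapunov exponents, per frame and per site. For an orbit with exact data, let $\rho_*(A,\sigma)$ be the infimum of the density over all estimators of gain $A$.

**Corollary.** *For a smooth model of any fixed size satisfying (1) and (F), and for $\mu$-almost every orbit,*

$$\rho_*(A,\sigma)\,\log A\longrightarrow h\qquad\text{as }A\to\infty,\quad 0<\sigma\le(4b^3A^2)^{-1}. \tag{10}$$

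*Proof.* By Oseledets' theorem, $F(\Phi_{0,J})/(JN)\to h$ almost everywhere. Theorem 2 then gives $\rho_*\ge h/\log(4b^2A)$ for large $A$. By Birkhoff's theorem, $h_\ell=(\ell N)^{-1}\int F(DG^\ell)\,d\mu$ almost everywhere, and this tends to $h$ by bounded convergence. Theorem 1 gives $\limsup\rho_*\log A\le\chi h$. At fixed size every $\alpha$ is allowed, and $\chi\to1$ as $\alpha\to\infty$. ∎

For $h>0$, inverting (10) gives the small-noise law $A=\exp[(h+o(1))/\rho]$. Each reading can remove about $\log A$ units of entropy, and the method wastes none of this to leading order. The constant $h$ does not depend on which variables the pixels measure, provided that (F) holds.

For short-range coupling, $\chi$ can be taken arbitrarily close to one with constants independent of $N$. For a coupling that decays as $|i-k|^{-3}$ in the plane, the size-independent bound holds with $\chi=2$.

The freedom to move the pixels is essential in general. Consider a lattice of uncoupled chaotic maps with one pixel per site. Theorem 2, applied to a single site, shows that a site which is never read cannot be tracked. Fixed layouts then need density one, however small the noise.

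Hypothesis (F) is easy to verify in two cases relevant to convection. First, it holds with $C_0=1$ when the available probes can read each model variable. This covers a discretized Boussinesq model with temperature and velocity probes at every Rayleigh and Prandtl number.

Second, suppose $x=(\psi,\Omega)$, only $\psi$ is imaged, and the $\Omega$ component of $G$ contracts $\Omega$ by a factor $\theta<1$ at fixed $\psi$. Insert the measured $\psi$ directly and forecast $\Omega$, as in drive-response synchronization [16]. The error $E_j$ in $\Omega$ obeys $E_{j+1}\le\theta E_j+(b+1)\delta$, so (F) holds with $C_0=(b+1)/(1-\theta)$.

An example is the Swift-Hohenberg model of spiral defect chaos [17]. Its unobserved mean-flow vorticity $\Omega$ obeys a damped linear diffusion equation forced by the pattern $\psi$. Take finite differences on a fixed domain, with a backward Euler step for the linear part, explicit forcing, and one frame per step. The discrete maximum principle gives $\theta<1$. The pattern and the hidden mean flow can thus be tracked at any positive density, for sufficiently small noise.

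For Boussinesq convection observed by shadowgraphy, we have not proved (F). The successful full-image runs of Ref. [1] are numerical evidence for it. What we have proved is a dichotomy for that model, at any Rayleigh number, Prandtl number, and aspect ratio. Either no estimator has bounded gain even with every pixel, or every positive density suffices and (10) holds. Uniformity in the aspect ratio further requires (1) and (F) with size-independent constants. Other differences from the tests of Ref. [1] are listed in [18].

Unknown parameters can be included by appending them to the state as variables with identity dynamics, as in Ref. [1]. If (F) holds for the enlarged model, Theorem 1 recovers the parameters to within $A\sigma$ as well. The enlarged Jacobian is block triangular with an identity block, so the new Lyapunov exponents are zero. For a model of fixed size, estimating the parameters therefore costs no extra readings at leading order in (10).

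To summarize, whenever complete images suffice to track a spatiotemporally chaotic system, an arbitrarily small fraction of their pixels suffices at low enough noise. The pixels can be chosen by local computations, with guarantees independent of the system size. In place of a critical density there is a trade-off between density and accuracy, and its constant is the sum of the positive Lyapunov exponents per unit area.

---

[1] M. Cornick, B. Hunt, E. Ott, and M. F. Schatz, arXiv:0705.2265 (2007).

[2] E. Ott *et al.*, Tellus A **56**, 415 (2004); B. R. Hunt, E. J. Kostelich, and I. Szunyogh, Physica D **230**, 112 (2007).

[3] M. Cornick, B. Hunt, E. Ott, H. Kurtuldu, and M. F. Schatz, Chaos **19**, 013108 (2009).

[4] F. Fossella, L. Biferale, A. Carrassi, M. Cencini, M. Desbrun, and K. Um, arXiv:2611.04795 (2026).

[5] J. de Wiljes and X. T. Tong, arXiv:1908.10580 (2019).

[6] D. Sanz-Alonso and N. Waniorek, arXiv:2412.14318 (2024).

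[7] X. Cheng, D. Sanz-Alonso, and N. Waniorek, arXiv:2609.23927 (2026).

[8] E. N. Lorenz and K. A. Emanuel, J. Atmos. Sci. **55**, 399 (1998); J. Liu and E. Kalnay, Geophys. Res. Lett. **34**, L19808 (2007); T. Bellsky, E. J. Kostelich, and A. Mahalov, Chaos **24**, 024406 (2014); K. J. H. Law, D. Sanz-Alonso, A. Shukla, and A. M. Stuart, arXiv:1411.3113 (2014).

[9] S. Trimpe and R. D'Andrea, IEEE Trans. Autom. Control **59**, 3266 (2014).

[10] M. Siami, A. Olshevsky, and A. Jadbabaie, IEEE Trans. Autom. Control **66**, 961 (2021).

[11] S. Tatikonda and S. Mitter, IEEE Trans. Autom. Control **49**, 1056 (2004); A. Matveev and A. Pogromsky, Automatica **70**, 217 (2016); C. Kawan, A. Matveev, and A. Pogromsky, arXiv:2005.02112 (2020).

[12] S. Jaffard, Ann. Inst. H. Poincaré Anal. Non Linéaire **7**, 461 (1990). We use only the elementary bound $\sum_l(1+|i-l|)^{-\alpha}(1+|l-k|)^{-\alpha}\le C(1+|i-k|)^{-\alpha}$ for $\alpha>d$. This class of matrices also appears in Ref. [7].

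[13] N. Srinivas, A. Krause, S. Kakade, and M. Seeger, in *Proceedings of ICML* (2010); M. B. Cohen, C. Musco, and J. Pachocki, "Online row sampling," in *Proceedings of APPROX* (2016).

[14] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).

[15] L. Mirsky, Q. J. Math. **11**, 50 (1960).

[16] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[17] H.-W. Xi, J. D. Gunton, and J. Viñals, Phys. Rev. Lett. **71**, 2030 (1993).

[18] Our density is a time average, so individual frames may use more pixels. We start from an accurate guess, and the underlying filter still processes complete images. We have not estimated $A_0$, and we make no numerical claim for the noise level $0.01$ used in Ref. [1]. Our errors are bounded rather than Gaussian. For Gaussian noise of standard deviation $s_0$ on a run with $n_{\rm pix}$ pixel values, the gain guarantee holds with probability at least $1-\eta$ on taking $\sigma=s_0\sqrt{2\log(2n_{\rm pix}/\eta)}$. Theorem 2 concerns estimators that must tolerate model error as well as measurement error, as ours does.
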